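\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\D}{\Diamond}
\newcommand{\Kf}{\mathsf{K4}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\mk}{\mathrm{mark}}

\title{Finite Models for Transitive Positive Logics:\\ Strictly Positive, Intuitionistic and Classical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every strictly positive logic with a transitive diamond has the finite model property, and hence is decidable if finitely axiomatised, and that the same holds for every extension of intuitionistic $\Kf$ with a single modality by implications between positive formulas. Classical $\Kf$ keeps the finite model property under finitely many linear strictly positive axioms, but finitely many box-free axioms can make it undecidable.
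\end{abstract}

\section{Introduction}

In classical modal logic, transitivity does not by itself guarantee finite models. The finite model property holds for all extensions of $\mathsf{S4.3}$~\cite{Bull}, for transitive subframe logics~\cite{Fine85} and for extensions of $\Kf$ by modal reduction principles~\cite{Zak}, but even above $\mathsf{S4}$ there are finitely axiomatised undecidable logics (see~\cite{CZ}). We will show that for strictly positive logics no further hypothesis is needed.

A strictly positive logic consists of implications between formulas built from variables and $\top$ by conjunction and diamonds. Such logics underlie the description logic $\mathcal{EL}$, the Reflection Calculus $\mathsf{RC}$ of provability logic~\cite{Bek12,Dashkov}, and the equational theory of semilattices with a closure operator~\cite{Jackson}. They are often Kripke incomplete, so their models are taken to be semilattices with monotone operators~\cite{KKTWZ}. The standard examples are decidable in polynomial time, but word rewriting systems yield finitely axiomatised ones that are undecidable~\cite{Bek15}.

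This raises the question whether every strictly positive logic containing $\D\D p\to\D p$ has the finite model property, and whether every finitely axiomatised one is decidable. Jackson~\cite{Jackson} described all extensions of the strictly positive fragment of $\mathsf{S5}$. Kikot et al.~\cite{KKTWZ} proved decidability for finitely axiomatised logics that are Kripke complete and have a universal class of frames, and the logics above the fragment of $\mathsf{S4.3}$ are studied in~\cite{KKWZ}. To our knowledge the question has remained open even for this last family.

We answer it affirmatively (Theorem~\ref{thmMain}). The result allows any finite chain of transitive diamonds, and implies that every extension of $\mathsf{RC}$ by finitely many axioms is decidable. With one modality it also allows disjunction, and intuitionistic implication may be added to the language as long as it is not nested in the axioms (Theorem~\ref{thmInt}). In particular, Bull's theorem holds for strictly positive logics. Fine's companion theorem, that all extensions of $\mathsf{S4.3}$ are finitely axiomatisable~\cite{Fine71}, does not (Theorem~\ref{thmCont}).

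We then ask what survives under classical negation. Call a strictly positive implication \emph{linear} if no variable is repeated in its antecedent. Adding finitely many such axioms to $\Kf$ preserves the finite model property (Theorem~\ref{thmLinear}). Earlier cases include $\D^np\to\D^mp$~\cite{Zak} and $2$-density~\cite{SS}. If disjunction is allowed in the consequent, the logic can be undecidable (Theorem~\ref{thmUndec}). Badly behaved Sahlqvist logics above $\mathsf{S4}$ were already known~\cite{CZ95}; our axioms have no boxes or negations, and are primitive in the sense of Kracht~\cite{Kracht}.

The positive results rest on Kruskal's theorem~\cite{Kruskal}, which makes the finite labelled trees that describe a transitive model into a well quasiorder. This fact has been used to decide products with expanding domains~\cite{GKWZ} and to obtain finite models for Fischer Servi's $\mathsf{IK4}$~\cite{FD}. The passage from a well quasiorder to a congruence of finite index is due, for words, to Ehrenfeucht, Haussler and Rozenberg~\cite{EHR}, and a related argument was used for residuated lattices by Blok and van Alten~\cite{BvA}. The closest work in method is that of Jiewertz~\cite{Jiewertz}, who combines these ideas to prove the finite model property for classical path-shortening axioms. Our Proposition~\ref{propQuot} uses the same finite basis argument as his Lemma~4.2, and our Section~\ref{secFrames} uses his way of reading a frame off a finite lattice. The difference is that we take quotients of an arbitrary finitely generated algebra, so that every positive axiom is preserved, whatever its shape.

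\subsection{How to read this paper}
\begin{itemize}
\item The result for strictly positive logics needs only Section~\ref{secLogics}, Lemma~\ref{lemSemi} and Section~\ref{secQuot}.
\item Section~\ref{secInt} (intuitionistic logics) and Sections~\ref{secFrames}--\ref{secLinear} (classical logics) also use Lemma~\ref{lemLat}, and are independent of each other.
\item Sections~\ref{secCont} and~\ref{secUndec} contain the negative results and use no well quasiorders.
\end{itemize}

\subsection{AI use statement}
This paper, including its proofs, was produced by an AI system. It has not been formally verified.

\section{The Logics}\label{secLogics}

Fix $n\geq 0$. \emph{Strictly positive formulas} are given by the grammar
\[\sigma,\tau::= p\mid\top\mid\sigma\wedge\tau\mid\D_i\sigma\qquad(1\le i\le n).\]
When $n=1$ we write $\D$ for $\D_1$. \emph{Box-free formulas} are built from variables, $\top$ and $\bot$ using $\wedge$, $\vee$ and the single diamond $\D$. An implication $\sigma\to\tau$ is strictly positive, or box-free, if both of its sides are. It is \emph{valid} in an ordered algebra if $\sigma\le\tau$ holds under every valuation.

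\begin{definition}
A \emph{transitive semilattice} is a meet-semilattice with a top element and monotone operations $\D_1,\dots,\D_n$ such that
\[\D_i\D_ia\le\D_ia\qquad\text{and}\qquad\D_ja\le\D_ia\quad\text{for }i\le j.\]
A \emph{transitive lattice} is a bounded distributive lattice with an operation $\D$ such that $\D\bot=\bot$, $\D(a\vee b)=\D a\vee\D b$ and $\D\D a\le\D a$.
\end{definition}

\begin{definition}
If $\Gamma$ is a set of strictly positive implications, $\Kf^+_n+\Gamma$ is the set of strictly positive implications valid in all transitive semilattices that validate $\Gamma$. If $\Gamma$ is a set of box-free implications, $\Kf^{\vee}+\Gamma$ is defined in the same way from transitive lattices.

Such a logic has the \emph{finite model property} if every implication outside it fails in a finite algebra that validates the logic.
\end{definition}

By Birkhoff's completeness theorem, these logics are also generated by the usual calculi~\cite{KKTWZ}. The logics $\Kf^+_1+\Gamma$ are exactly the unimodal strictly positive logics containing $\D\D p\to\D p$. If $\Gamma$ is finite, the finite model property gives decidability, since we may search simultaneously for a derivation and a finite counterexample.

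We write $\Kf\oplus\Gamma$ for the classical normal modal logic axiomatised by $\Gamma$ over $\Kf$. Box-free implications are Sahlqvist formulas, so for such $\Gamma$ this logic is complete for its Kripke frames~\cite{CZ}. In a frame $(W,R)$ we say that $x$ \emph{sees} $y$ if $xRy$, and a path has \emph{length} $k$ if it has $k$ edges.

For $n=1$ we identify a strictly positive formula with a finite rooted tree whose nodes carry finite sets of variables: a node with variables $p_1,\dots,p_k$ and immediate subtrees $\sigma_1,\dots,\sigma_l$ stands for $\bigwedge_ip_i\wedge\bigwedge_j\D\sigma_j$. A \emph{homomorphism} from a tree to a frame is a map on nodes that sends edges to edges. Given a homomorphism $f$ from a tree $\sigma$ in which no variable is repeated, let $V_f$ be the valuation that makes each variable of $\sigma$ true exactly at the image of its node, and all other variables false.

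\begin{lemma}\label{lemCorr}
Let $\sigma$ be strictly positive with no repeated variable and let $\tau$ be box-free. A frame validates $\sigma\to\tau$ if and only if, for every homomorphism $f$ from $\sigma$ to the frame, $\tau$ is true under $V_f$ at the image of the root.
\end{lemma}

\begin{proof}
The formula $\sigma$ is true at $w$ under $V$ if and only if $V_f\subseteq V$ for some $f$ sending the root to $w$, and $\tau$ is monotone in the valuation.
\end{proof}

\section{Well Quasiorders}

Larger trees express stronger statements, so the order that interests us is the reverse of the algebraic one.

\begin{definition}
A sequence $x_0,x_1,\dots$ in a partial order is \emph{bad} if there are no $i<j$ with $x_j\le x_i$. A set is \emph{tame} if it contains no infinite bad sequence, that is, if it is well quasiordered by $\geq$.
\end{definition}

Finite unions, finite products and monotone images of tame sets are tame. By Higman's lemma~\cite{Higman}, the finite meets of elements of a tame set form a tame set. Moreover, a downward closed subset of a tame order is the downward closure of finitely many elements, as otherwise we could choose a bad sequence from it.

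For one diamond and finitely many generators, the next lemma follows from Kruskal's theorem. For several diamonds it is a weak form of Friedman's gap theorem~\cite{Simpson}. We give a direct proof by the minimal bad sequence method of Nash-Williams~\cite{NW63}.

\begin{lemma}\label{lemSemi}
In a transitive semilattice, the subalgebra generated by a tame set is tame. In particular, finitely generated transitive semilattices are tame.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being Higman's lemma. Let $n>0$, and write $\langle Y\rangle$ for the closure of $Y$ under $\top,\wedge,\D_2,\dots,\D_n$. By the induction hypothesis, $\langle Y\rangle$ is tame whenever $Y$ is.

Let $X$ be tame. Set $Z_0=\varnothing$, $Z_{k+1}=\{\D_1b:b\in\langle X\cup Z_k\rangle\}$ and $Z=\bigcup_kZ_k$. The subalgebra generated by $X$ is $\langle X\cup Z\rangle$, so it suffices to show that $Z$ is tame.

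The \emph{rank} of $z\in Z$ is the least $k$ with $z\in Z_k$. If $z$ has rank $k+1$, write $z=\D_1t$, where $t$ is a term in $\top,\wedge,\D_2,\dots,\D_n$ over $X\cup Z_k$. Let $E(z)$ be the set of elements of $Z_k$ occurring in $t$. These have smaller rank than $z$, and
\begin{equation}\label{eqSub}
z\le e\quad\text{for all }e\in E(z).
\end{equation}
Indeed, $\D_1(a\wedge b)\le\D_1a$ and $\D_1\D_ja\le\D_1\D_1a\le\D_1a$, so induction on $t$ gives $\D_1t\le\D_1e$. Also $\D_1e\le e$, since $e$ is a value of $\D_1$.

Suppose that $Z$ is not tame. Choose a bad sequence $z_0,z_1,\dots$ in $Z$ so that each $z_k$ has the least rank possible for an infinite bad sequence beginning with $z_0,\dots,z_{k-1}$. We claim that $E=\bigcup_kE(z_k)$ is tame. Otherwise, take a bad sequence $e_0,e_1,\dots$ with $e_j\in E(z_{k_j})$. By dropping an initial segment, we may assume that $k=k_0$ is the least of the $k_j$. Then
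\[z_0,\dots,z_{k-1},e_0,e_1,\dots\]
is bad, because $e_j\le z_i$ with $i<k$ would give $z_{k_j}\le z_i$ by~\eqref{eqSub}. As $e_0$ has smaller rank than $z_k$, this contradicts the choice of $z_k$.

It follows that $\langle X\cup E\rangle$ is tame, and so is its image under $\D_1$. But this image contains every $z_k$, a contradiction.
\end{proof}

Finite joins of elements of a tame set need not form a tame set, so for lattices we need more. For finite labelled rooted trees, write $t\sqsubseteq t'$ if some map from the nodes of $t$ to those of $t'$ preserves the root, the labels and the proper descendant relation.

\begin{theorem}[Nash-Williams~\cite{NW65}, Laver~\cite{Laver}]\label{thmBQO}
Let $C_0,C_1,\dots$ be sets of finite rooted trees with labels from a fixed finite set. There are $i<j$ such that for every $t\in C_i$ there is $t'\in C_j$ with $t\sqsubseteq t'$.
\end{theorem}

This combines two standard facts: finite labelled trees are better quasiordered by embeddings, and the subsets of a better quasiorder are well quasiordered by domination. An extra label ensures that roots are preserved.

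\begin{lemma}\label{lemLat}
Finitely generated transitive lattices are tame.
\end{lemma}

\begin{proof}
Let $G$ be a finite set of generators. A tree $t$ labelled by subsets of $G$ is a strictly positive formula over $G$, and so has a value $|t|$. Since $\wedge$ and $\D$ distribute over finite joins, every element is a finite join of such values.

By transitivity, if $s$ is the subtree at a non-root node of $t$, then $|t|\le\D|s|$. Induction on $t$ now shows that $t\sqsubseteq t'$ implies $|t'|\le|t|$. Hence each set $C(a)=\{t:|t|\not\le a\}$ is downward closed under $\sqsubseteq$. Given $a_0,a_1,\dots$, Theorem~\ref{thmBQO} yields $i<j$ with $C(a_i)\subseteq C(a_j)$. Every value $|t|$ below $a_j$ is then below $a_i$, so $a_j\le a_i$.
\end{proof}

\section{Finite Quotients}\label{secQuot}

The class of algebras for a logic is closed under subalgebras and homomorphic images. We therefore look for finite homomorphic images that preserve the failure of a given inequality. We will apply the previous lemmas both to an algebra and to its algebra of polynomials.

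\begin{proposition}\label{propQuot}
Let $A$ be a finitely generated transitive semilattice or transitive lattice, and let $X\subseteq A$ be finite. There is a homomorphism $h$ from $A$ onto a finite algebra such that, for all $a\in A$ and $x\in X$,
\[h(a)\le h(x)\ \Longrightarrow\ a\le x\qquad\text{and}\qquad h(x)\le h(a)\ \Longrightarrow\ x\le a.\]
\end{proposition}

\begin{proof}
Let $P$ be the subalgebra of $A^A$ generated by the identity and the constant functions. Its elements are monotone, and it is closed under composition. It is an algebra of the same kind as $A$, and it is generated by the identity and finitely many constants. By Lemma~\ref{lemSemi} or~\ref{lemLat}, both $A$ and $P$ are tame.

Let $U\subseteq A$ be downward closed, and define
\[a\sim_Ub\iff\forall f\in P\ \big(f(a)\in U\Leftrightarrow f(b)\in U\big).\]
If $a\sim_Ub$ and $g\in P$, then $g(a)\sim_Ug(b)$. Letting $g$ be a basic operation with all but one argument fixed, we see that $\sim_U$ is a congruence. Letting $f$ be the identity, we see that $U$ is a union of its classes.

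The set $\{(f,a):f(a)\in U\}$ is downward closed in the tame order $P\times A$. It is therefore the downward closure of finitely many pairs $(f_1,a_1),\dots,(f_k,a_k)$, so that
\[f(a)\in U\iff\exists i\le k\ (f\le f_i\text{ and }a\le a_i).\]
Thus the class of $a$ is determined by $\{i:a\le a_i\}$, and $\sim_U$ has at most $2^k$ classes.

Now intersect the congruences $\sim_U$, where $U$ ranges over the sets $\{a:a\le x\}$ and $\{a:x\not\le a\}$ for $x\in X$. Let $h$ be the quotient map. If $h(a)\le h(x)$, then $h(a)=h(a\wedge x)$ and $a\wedge x\le x$, so $a\le x$. If $h(x)\le h(a)$, then $h(a\wedge x)=h(x)$, so $x\le a\wedge x$.
\end{proof}

In particular, every finitely generated transitive semilattice or lattice is residually finite. This gives our main result.

\begin{theorem}\label{thmMain}
Every logic $\Kf^+_n+\Gamma$ and every logic $\Kf^\vee+\Gamma$ has the finite model property. If $\Gamma$ is finite, the logic is decidable.
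\end{theorem}

\begin{proof}
Suppose that $\sigma\to\tau$ fails under some valuation in an algebra validating $\Gamma$. Let $A$ be the subalgebra generated by the values of the variables of $\sigma$ and $\tau$. Apply Proposition~\ref{propQuot} with $X$ consisting of the value of $\tau$. The finite algebra $h(A)$ validates $\Gamma$ and refutes $\sigma\to\tau$.
\end{proof}

Since $h$ preserves every inequality that holds under the valuation, the same proof decides consequence from finitely many assumptions. In algebraic terms, every finitely based variety of transitive semilattices or lattices has a decidable uniform word problem.

The calculus $\mathsf{RC}$ has diamonds $\D_1,\D_2,\dots$ Its axioms are the laws of transitive semilattices, together with $\D_jp\wedge\D_iq\to\D_j(p\wedge\D_iq)$ for $i<j$.

\begin{corollary}
Every extension of $\mathsf{RC}$ by finitely many strictly positive axioms has the finite model property and is decidable.
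\end{corollary}

\begin{proof}
Choose $n$ so that the new axioms and the implication to be tested mention only $\D_1,\dots,\D_n$. Apply Theorem~\ref{thmMain} to the new axioms and the finitely many axioms of $\mathsf{RC}$ in this signature. If the implication is not derivable from them, it fails in a finite algebra validating them. Interpret each $\D_j$ with $j>n$ as the constant function whose value is the least element. The remaining axioms of $\mathsf{RC}$ then hold, as their antecedents take this value.
\end{proof}

\begin{remark}
The diamonds cannot be allowed to be unrelated. By~\cite{Bek15}, a word $u$ rewrites to $v$ in a word rewriting system if and only if $\D_up\to\D_vp$ is derivable from the corresponding axioms. Take an undecidable finite system on two letters whose rules have nonempty sides, code the letters as $12$ and $13$, and add the rules $ii\mapsto i$ for $i\le3$. The added rules never apply to coded words. We obtain a finitely axiomatised undecidable logic with three transitive diamonds.
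\end{remark}

\section{Intuitionistic Logics}\label{secInt}

A finite distributive lattice is a Heyting algebra, and Proposition~\ref{propQuot} is strong enough to preserve finitely many implications. This is the familiar argument of McKinsey and Tarski~\cite{MT}, with a finite quotient in place of a finite sublattice.

Let $\mathsf{iK4}_\D$ be the logic of Heyting algebras with an operation $\D$ that preserves finite joins and satisfies $\D\D a\le\D a$. Let $\mathsf{iK4}_\Box$ be the logic of Heyting algebras with an operation $\Box$ that preserves finite meets and satisfies $\Box a\le\Box\Box a$. In either language, a \emph{positive axiom} is a formula $\sigma\to\tau$ where $\sigma$ and $\tau$ are built from variables, $\top$ and $\bot$ using $\wedge$, $\vee$ and the modality. Examples are the axioms of intuitionistic $\mathsf{S4}$ and of lax logic, and Leivant's principle $\Box(p\vee q)\to\Box(\Box p\vee q)$.

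\begin{theorem}\label{thmInt}
Every extension of $\mathsf{iK4}_\Box$ or $\mathsf{iK4}_\D$ by a set of positive axioms has the finite model property. If the set is finite, the logic is decidable.
\end{theorem}

\begin{proof}
Let a valuation $v$ refute $\varphi$ in an algebra for the logic, and let $X$ be the set of values of subformulas of $\varphi$. Let $A$ be the bounded sublattice generated by $X$ under $\wedge$, $\vee$ and the modality. Either $A$ or its order dual is a finitely generated transitive lattice. In both cases, Proposition~\ref{propQuot} gives a homomorphism $h$ onto a finite algebra $B$ such that $h(a)\le h(x)$ implies $a\le x$, for $a\in A$ and $x\in X$.

The algebra $B$ validates the positive axioms and the laws of the modality, and it has a Heyting implication. Suppose that $x$, $y$ and $x\to y$ belong to $X$. For every $a\in A$,
\[h(a)\wedge h(x)\le h(y)\iff a\wedge x\le y\iff a\le x\to y\iff h(a)\le h(x\to y).\]
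As $h$ is onto, $h(x\to y)=h(x)\to h(y)$. By induction, each subformula $\psi$ of $\varphi$ takes the value $h(v(\psi))$ under $h\circ v$. Finally, $\top\not\le v(\varphi)$ gives $h(\top)\not\le h(v(\varphi))$, so $B$ refutes $\varphi$.
\end{proof}

\section{Finite Frames}\label{secFrames}

We turn to classical logics. A finite transitive lattice determines a finite frame, but in general this frame satisfies the conditions expressed by the axioms only up to the lattice order. For the following formulas the discrepancy disappears.

\begin{definition}
A box-free formula is \emph{guarded} if every occurrence of a variable $p$ in it is within a subformula $\D p$. A box-free implication is \emph{guarded} if its consequent is.
\end{definition}

Fix a transitive frame $(W,R)$ and a finite Boolean algebra $\mathcal P$ of subsets of $W$. Let $A$ be the transitive lattice of subsets of $W$ generated by $\mathcal P$, where $\D Y$ is the set of points that see a point of $Y$. Apply Proposition~\ref{propQuot} with $X=\{\varnothing\}$. We obtain $h\colon A\to B$ with $B$ finite, such that only $\varnothing$ is sent to $\bot$.

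Let $F$ be the set of nonzero join-irreducible elements of $B$, and define
\[xSy\iff x\le\D y.\]
The relation $S$ is transitive. The elements of $F$ are join-prime, and every element of $B$ is a join of elements of $F$. Hence, for $x\in F$, $b\in B$ and $K\in\mathcal P$,
\begin{gather}
x\le\D b\iff xSy\text{ for some }y\in F\text{ with }y\le b,\label{eqWit}\\
\text{exactly one of }x\le h(K)\text{ and }x\le h(W\setminus K)\text{ holds.}\label{eqComp}
\end{gather}

\begin{lemma}\label{lemTruth}
Suppose that $\varphi$ is true at some point of a model on $(W,R)$, and that $\mathcal P$ contains the truth set $\val\psi$ of every subformula $\psi$ of $\varphi$. Then $\varphi$ is satisfiable in $(F,S)$.
\end{lemma}

\begin{proof}
Take $\neg$, $\wedge$ and $\D$ as primitive. Make each variable $p$ of $\varphi$ true at those $x$ with $x\le h\val p$. By induction, a subformula $\psi$ is true at $x$ if and only if $x\le h\val\psi$; here~\eqref{eqComp} handles $\neg$ and~\eqref{eqWit} handles $\D$. Since $h\val\varphi\ne\bot$, some $x\in F$ lies below it.
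\end{proof}

\begin{lemma}\label{lemGuard}
Let $K\in\mathcal P$. Suppose that a guarded implication $\sigma\to\tau$ is true at every point of $K$, under every valuation on $(W,R)$. Then it is true at every $x\in F$ with $x\le h(K)$, under every valuation on $(F,S)$.
\end{lemma}

\begin{proof}
Given a valuation $V$ on $F$, interpret each variable $p$ in $B$ as $\bigvee V(p)$, and write $\rho^B$ for the resulting value of a box-free formula $\rho$. Two inductions show that
\begin{enumerate}
\item if $\rho$ is true at $x$, then $x\le\rho^B$, and
\item if $\rho$ is guarded and $x\le\rho^B$, then $\rho$ is true at $x$.
\end{enumerate}
The first is immediate. For the second, $x\le\D\bigvee V(p)=\bigvee_{y\in V(p)}\D y$ implies that $xSy$ for some $y\in V(p)$, which settles the case $\rho=\D p$. The other cases follow from primeness and~\eqref{eqWit}.

The inequality $K\wedge\sigma\le\tau$ holds in $A$ for all values of the variables, so $h(K)\wedge\sigma^B\le\tau^B$. The lemma follows from the two claims.
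\end{proof}

\section{Linear Axioms}\label{secLinear}

A linear implication need not be guarded, as $\D(p\wedge\D q)\to\D(p\wedge\D\D q)$ shows. We will see that, unless the logic has finite depth, such an implication splits into guarded ones. Each of these is required to hold only at points with suitable predecessors, and we can record those points in $\mathcal P$.

A \emph{strict chain} is a sequence $w_1,\dots,w_N$ such that $w_i$ sees $w_{i+1}$ and $w_{i+1}$ does not see $w_i$, for $i<N$. In a transitive frame its points are distinct, and none of them sees an earlier one.

Let $\sigma\to\tau$ be linear. A node $v$ of $\tau$ is \emph{marked} by a node $a$ of $\sigma$ if they carry a common variable, or if both are roots. Suppose that every variable of $\tau$ occurs in $\sigma$. Then, by Lemma~\ref{lemCorr}, a frame validates $\sigma\to\tau$ if and only if
\begin{quote}
$(*)$\quad for every homomorphism $f$ from $\sigma$ there is a homomorphism $g$ from $\tau$ such that $g(v)=f(a)$ whenever $v$ is marked by $a$.
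\end{quote}

\begin{lemma}\label{lemShape}
Suppose that a linear implication $\sigma\to\tau$ is valid in transitive frames with arbitrarily long strict chains. Then:
\begin{enumerate}
\item every variable of $\tau$ occurs in $\sigma$;
\item each marked node $v$ is marked by a unique node $a(v)$;
\item if $v'$ is a proper descendant of $v$ and both are marked, then $a(v')$ is $a(v)$ or a descendant of it.
\end{enumerate}
\end{lemma}

\begin{proof}
Any enumeration of the nodes of $\sigma$ that lists ancestors before descendants gives an injective homomorphism $f$ into a strict chain. The first claim holds because $\tau$ is true somewhere under $V_f$. The second follows from $(*)$ and injectivity.

If the third fails, we can choose the enumeration so that $a(v')$ precedes $a(v)$. By $(*)$ and transitivity, $f(a(v))$ sees $f(a(v'))$. This is impossible in a strict chain.
\end{proof}

\begin{theorem}\label{thmLinear}
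Let $\Gamma$ be a finite set of linear strictly positive implications and $\Delta$ any set of guarded implications. Then $\Kf\oplus\Gamma\oplus\Delta$ has the finite model property. If $\Delta$ is finite, it is decidable.
\end{theorem}

\begin{proof}
The logic is Kripke complete. If the strict chains in its frames have bounded length, it has finite depth, and we apply Segerberg's theorem that transitive logics of finite depth have the finite model property~\cite{CZ}. We may thus assume that Lemma~\ref{lemShape} applies to every member of $\Gamma$.

Let $\sigma\to\tau$ be in $\Gamma$, and take a fresh variable $p_b$ for each node $b$ of $\sigma$. Let $\sigma_a$ be the subtree of $\sigma$ at $a$, relabelled so that each node $b$ carries just $p_b$. For a marked node $v$ of $\tau$, let $\pi_v$ be the tree consisting of $v$ and its descendants, where each branch is cut off at its first marked node $v'\neq v$. Such a leaf $v'$ carries just $p_{a(v')}$, and the other nodes of $\pi_v$ carry nothing. Then $\pi_v$ is guarded and, by Lemma~\ref{lemShape}, its variables occur in $\sigma_{a(v)}$.

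In $(*)$ the values of $g$ at marked nodes are prescribed, so the pieces $\pi_v$ can be mapped independently. Hence, on any frame, $(*)$ is equivalent to
\begin{quote}
$(**)$\quad for every homomorphism $f$ from $\sigma$ and every marked $v$, the formula $\pi_v$ is true at $f(a(v))$ when each $p_b$ is true exactly at $f(b)$.
\end{quote}

Now let $\varphi$ be satisfied in a model on a frame $(W,R)$ for the logic. For each axiom in $\Gamma$ and each node $a$ of its antecedent $\sigma$, delete the proper descendants of $a$ from $\sigma$. Let $K_a\subseteq W$ be the set of images of $a$ under homomorphisms from the resulting tree. Let $\mathcal P$ be generated by these finitely many sets and the truth sets of the subformulas of $\varphi$, and form $(F,S)$ as in Section~\ref{secFrames}. It satisfies $\varphi$ by Lemma~\ref{lemTruth}, and it validates $\Delta$ by Lemma~\ref{lemGuard} with $K=W$. It remains to verify $(**)$ in $(F,S)$.

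Let $f$ be a homomorphism from $\sigma$ to $(F,S)$. We claim that $f(a)\le h(K_a)$ for every node $a$. If $a$ is the root, then $K_a=W$. Suppose that the claim holds for $a$, and let $b$ be a child of $a$. Let $\rho$ be the tree obtained from the subtree at $a$ by deleting the subtree at $b$ and erasing all variables. Every successor of a point of $K_a\cap\val\rho$ belongs to $K_b$, that is,
\[K_a\cap\val\rho\cap\D(W\setminus K_b)=\varnothing.\]
The existence of $f$ and induction on $\rho$ give $f(a)\le h\val\rho$, and we have $f(a)\le\D f(b)$. So $f(b)\le h(W\setminus K_b)$ would give $f(a)\le h(\varnothing)=\bot$. By~\eqref{eqComp}, $f(b)\le h(K_b)$, which proves the claim.

Finally, let $v$ be marked and $a=a(v)$. A homomorphism from $\sigma_a$ to $(W,R)$ that sends $a$ into $K_a$ extends to all of $\sigma$. Since $(W,R)$ satisfies $(**)$ and $\pi_v$ is monotone, the guarded implication $\sigma_a\to\pi_v$ is true throughout $K_a$ under every valuation. By the claim and Lemma~\ref{lemGuard}, it is true at $f(a)$ when each $p_b$ is true exactly at $f(b)$. Its antecedent is true there, and hence so is $\pi_v$.
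\end{proof}

\section{A Continuum of Logics}\label{secCont}

Theorem~\ref{thmMain} is not explained by there being few transitive strictly positive logics. Let $\mathsf{S4.3}^+$ be the set of strictly positive implications in $\mathsf{S4.3}$. For $k\ge2$, put $x=x_1\wedge\dots\wedge x_k$, let $x_{-i}$ be this conjunction with $x_i$ omitted, and put $\theta=\D(y\wedge\D z)$. Let $\varepsilon_k$ be the implication
\[\bigwedge_{i\le k}\D(x_{-i}\wedge\theta)\ \wedge\ \D\Big(x\wedge\D\big(z\wedge\D(y\wedge\textstyle\bigwedge_{i\le k}\D x_i)\big)\Big)\ \to\ \D(x\wedge\theta).\]

For $m\geq2$, consider the frame with three levels
\[C_1=\{u_1,\dots,u_m\},\qquad C_2=\{s\},\qquad C_3=\{v_1,\dots,v_m\},\]
where each point sees the points of the same or a higher level. Let $A_m$ consist of all finite intersections, including the empty one, of the sets
\[X_j=(C_1\setminus\{u_j\})\cup\{s,v_j\}\quad(j\le m),\qquad C_1\cup C_3,\qquad C_1\cup C_2,\qquad C_1,\qquad\varnothing.\]
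Then $A_m$ is closed under $\D$. It validates $\mathsf{S4.3}^+$, because the frame is a linear quasiorder.

\begin{lemma}\label{lemAnti}
The implication $\varepsilon_k$ fails in $A_m$ if and only if $k=m$.
\end{lemma}

\begin{proof}
If $k=m$, take $x_i=X_i$, $y=C_1\cup C_3$ and $z=C_1\cup C_2$. Then $\theta=C_1$ and $x=\{s\}$, so the consequent is empty, while the antecedent is true on $C_1$.

Conversely, let $\varepsilon_k$ fail at $r$, and identify formulas with their values. Then $r$ sees points $a_i\in x_{-i}\cap\theta$, and there is a path $r,b,c,d$ with $b\in x$, $c\in z$ and $d\in y\cap\bigcap_i\D x_i$. As the consequent is false at $r$, we have $a_i\notin x_i$ and $b\notin\theta$. The set $\theta$ is an initial segment, so each $a_i$ has lower level than $b$. Moreover, $d$ does not see $c$, since otherwise $b\in\theta$. Hence $r$ and the $a_i$ lie in $C_1$, $b=c=s$, and $d\in C_3$.

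Each $x_i$ therefore contains $s$, meets $C_3$ and omits $a_i$. The only proper subsets of the frame in $A_m$ that contain $s$ and meet $C_3$ are the $X_j$. Thus $x_i=X_{j(i)}$ and $a_i=u_{j(i)}$ for some $j(i)\le m$. The map $i\mapsto j(i)$ is injective, because $a_i\in x_{i'}$ for $i'\ne i$. It is also onto: if $l$ were not a value, then $u_l\in x\cap\theta$, and the consequent would be true at $r$. So $k=m$.
\end{proof}

\begin{theorem}\label{thmCont}
There are continuum many strictly positive logics containing $\mathsf{S4.3}^+$. Among them are recursively enumerable logics that are undecidable.
\end{theorem}

\begin{proof}
For $I\subseteq\{2,3,\dots\}$, add $\{\varepsilon_k:k\in I\}$ to $\mathsf{S4.3}^+$. By Lemma~\ref{lemAnti}, the resulting logic contains $\varepsilon_m$ if and only if $m\in I$. For the second claim, let $I$ be recursively enumerable but not recursive.
\end{proof}

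\section{Undecidability}\label{secUndec}

Finally, we show that Theorem~\ref{thmLinear} fails for arbitrary box-free consequents. We simulate a counter machine, representing numbers by the lengths of chains, as in the constructions of Chagrov (see~\cite{CZ}). Those constructions name points by formulas with boxes. We will instead name them by conditions whose failure can be written as a box-free disjunct.

By~\cite{Minsky}, there is a machine with counters $\alpha,\beta$ and states $s_0,s_f$ for which it is undecidable, given $m$, whether the state $s_f$ is reachable from the configuration $(s_0,m,0)$. A transition has a source, a target, an effect $\delta_c\in\{-1,0,1\}$ on each counter $c$, and a set of counters that it tests. It is enabled if the tested counters are zero and those with $\delta_c=-1$ are not. By following each transition with two idle ones through fresh states, we may assume that no transition is a loop, and that any two states are joined by at most one transition, counting both directions.

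Identify the states and the two counters with $1,\dots,k$, and put $N_l=k+2-l$ for $l\le k+1$.

\begin{definition}
For $l\le k$, a point of a transitive frame is an \emph{$l$-marker} if no path of length $l+1$ starts from it, and it has a path of length $l-1$ to a point with at least $N_l$ successors.
\end{definition}

For each transition, with source $s$ and target $s'$, and each counter $c$, we impose the conditions below. Here $(i,j)$ is $(1,1)$, $(1,2)$ or $(2,1)$ according as $\delta_c$ is $0$, $1$ or $-1$, so that $j-i=\delta_c$.
\begin{description}
\item[(Step)] Let $rRwRe$, let $e$ see an $s$-marker, and let $r$ see an $s'$-marker $x$. Suppose that for each counter $d$ with $\delta_d=-1$ there is a path of length $3$ from $e$ to a $d$-marker. Suppose also that for each tested counter $d$, $r$ sees a $d$-marker $y_d$ to which there is no path of length $3$ from $e$. Then there are $w',e'$ with $rRw'Re$ and $w'Re'Rx$.
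\item[(Copy)] Let $rRw$, and let $w$ see $e$ and $e'$. Suppose that $e$ sees an $s$-marker, $e'$ sees an $s'$-marker, and $u$ sees a $c$-marker. Then $eR^iu$ if and only if $e'R^ju$.
\end{description}

\begin{lemma}\label{lemAx}
Over transitive frames, these conditions are defined by a finite set $\Gamma_0$ of box-free implications whose antecedents are strictly positive and have no repeated variables.
\end{lemma}

\begin{proof}
Consider the formulas
\begin{align*}
\mk_l(x)&=x\wedge\D^{l-1}(\D v_1\wedge\dots\wedge\D v_{N_l}),\\
\mathrm{fail}_l(x)&=\D\Big(x\wedge\big(\D^{l+1}\top\vee\textstyle\bigvee_{a<b}\D(v_a\wedge v_b)\big)\Big).
\end{align*}
Each occurrence of $\mk_l$ below has its own fresh variables, and we display $x$ only when it is needed. In each axiom, $\mathrm{Fail}$ is the disjunction of the formulas $\mathrm{fail}_l$ corresponding to these occurrences.

Under a valuation $V_f$, the formula $\mathrm{fail}_l(x)$ is false at the image of the root exactly when the point named by $x$ has no path of length $l+1$ and the points named by the $v_a$ are distinct. For a given point named by $x$, we can choose $f$ on $\mk_l(x)$ so that this happens if and only if the point is an $l$-marker. By Lemma~\ref{lemCorr}, (Step) is thus defined by
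\begin{multline*}
\D\D\Big(p\wedge\D\mk_s\wedge\bigwedge_{\delta_d=-1}\D^3\mk_d\Big)\wedge\D\mk_{s'}(x)\wedge\bigwedge_{d\text{ tested}}\D\mk_d(y_d)\\
\to\ \D(\D p\wedge\D\D x)\vee\bigvee_{d\text{ tested}}\D(p\wedge\D^3y_d)\vee\mathrm{Fail}.
\end{multline*}
The left-to-right half of (Copy) is defined by
\[\D\Big(\D\big(\D\mk_s\wedge\D^i(u\wedge\D\mk_c)\big)\wedge\D(p\wedge\D\mk_{s'})\Big)\ \to\ \D(p\wedge\D^ju)\vee\mathrm{Fail},\]
and the other half by interchanging $(s,i)$ with $(s',j)$.
\end{proof}

The inputs will be described by classical formulas. For $l\le k$ and a configuration $\gamma=(s,n_\alpha,n_\beta)$, put
\begin{align*}
\chi_l&=\neg\D^{l+1}\top\wedge\D^{l-1}\bigwedge_{a\le N_l}\D\Big(q_a\wedge\bigwedge_{b<a}\neg q_b\Big),\\
\kappa(\gamma)&=\D\chi_s\wedge\bigwedge_{c\in\{\alpha,\beta\}}\big(\D^{n_c+2}\chi_c\wedge\neg\D^{n_c+3}\chi_c\big),\\
\varphi_m&=\Big(\bigwedge_{l\le k}\D\chi_l\wedge\D\D\kappa(s_0,m,0)\Big)\to\D^3\chi_{s_f}.
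\end{align*}
Note that every point satisfying $\chi_l$ is an $l$-marker.

\begin{lemma}\label{lemRun}
If $s_f$ is reachable from $(s_0,m,0)$, then $\varphi_m\in\Kf\oplus\Gamma_0$.
\end{lemma}

\begin{proof}
By Kripke completeness, it suffices to consider a point $r$ satisfying the antecedent of $\varphi_m$ in a model on a frame for the logic. We show that $\D\D\kappa(\gamma)$ is true at $r$ for every reachable $\gamma$. When $\gamma$ has state $s_f$, this implies $\D^3\chi_{s_f}$.

Let $rRwRe$ with $\kappa(\gamma)$ true at $e$, and let a transition from $s$ to $s'$ lead from $\gamma$ to $\gamma'$. Choose successors $x$ and $y_d$ of $r$ satisfying $\chi_{s'}$ and $\chi_d$. As the transition is enabled, the hypotheses of (Step) hold. We obtain $w'$ and $e'$, with $\D\chi_{s'}$ true at $e'$.

Fix a counter $c$. For $t\ge1$, every point satisfying $\D^t\chi_c$ sees a $c$-marker. So (Copy), applied to $r,w',e,e'$, shows that $\D^{i+t}\chi_c$ is true at $e$ if and only if $\D^{j+t}\chi_c$ is true at $e'$. We have $n_c+2-i\geq1$, since $i=2$ only if $n_c\ge1$. Taking $t=n_c+2-i$ and $t=n_c+3-i$, we find that $e'$ satisfies $\D^{n_c+\delta_c+2}\chi_c$ but not $\D^{n_c+\delta_c+3}\chi_c$. Hence $\kappa(\gamma')$ is true at $e'$.
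\end{proof}

\begin{lemma}\label{lemModel}
If $s_f$ is not reachable from $\gamma_0=(s_0,m,0)$, then $\varphi_m\notin\Kf\oplus\Gamma_0$.
\end{lemma}

\begin{proof}
Let $R$ be the transitive closure of the following acyclic graph.
\begin{itemize}
\item For each $l\le k+1$ there is a \emph{gadget}: a path $g^l_l\to\dots\to g^l_1$, with edges from $g^l_1$ to $N_l$ dead ends of its own.
\item For each counter $c$ there are points $c_0,c_1,\dots$, with edges $c_{t+1}\to c_t$, $c_0\to g^c_c$ and $c_0\to g^{k+1}_{k+1}$.
\item For each configuration $\gamma=(s,n_\alpha,n_\beta)$ reachable from $\gamma_0$ there is a point $e_\gamma$, with edges to $g^s_s$, $\alpha_{n_\alpha}$ and $\beta_{n_\beta}$.
\item For each step from a reachable $\gamma$ to $\gamma'$ there is a \emph{link}, with edges to $e_\gamma$ and $e_{\gamma'}$. One further link has an edge only to $e_{\gamma_0}$.
\item There is a root, with edges to all other points.
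\end{itemize}

We first check that $g^l_l$ is the only $l$-marker. Points outside the gadgets see $g^{k+1}_{k+1}$, so they have paths of length $k+2$ and are not markers. The longest path from an $l$-marker has length exactly $l$, so the marker is $g^{l'}_l$ for some $l'\ge l$. The path of length $l-1$ in the definition must then end at $g^{l'}_1$. Hence $N_{l'}\ge N_l$, which forces $l'=l$.

The points that see the marker of a state $s$ are the $e_\gamma$ with state $s$, some links, and the root. Consequently,
\begin{quote}
$(\dagger)$\quad if $rRwRe$ and $e$ sees the $s$-marker, then $r$ is the root, $w$ is a link, and $e=e_\gamma$ for some $\gamma$ with state $s$.
\end{quote}
The longest path from $e_\gamma$ to the $c$-marker has length $n_c+2$, and all shorter positive lengths occur. So the hypotheses of (Step) say that the transition is enabled at $\gamma$. If it leads to $\gamma'$, the corresponding link and $e_{\gamma'}$ witness the conclusion.

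In (Copy), $(\dagger)$ gives $e=e_\gamma$ and $e'=e_{\gamma'}$, where $\gamma$ and $\gamma'$ have the distinct states $s$ and $s'$ and are joined by the link $w$. By our assumption on the machine, $\gamma'$ results from $\gamma$ by the given transition, so $n'_c=n_c+\delta_c$. If $u$ sees the $c$-marker and is seen by $e$ or $e'$, then $u=c_t$ for some $t$. Now $eR^ic_t$ if and only if $t\le n_c+1-i$, while $e'R^jc_t$ if and only if $t\le n'_c+1-j$. These two bounds are equal. Thus the frame validates $\Gamma_0$.

Make $q_a$ true exactly at the $a$-th dead end of each gadget that has one. Then $\chi_l$ is true exactly at $g^l_l$, and the root satisfies the antecedent of $\varphi_m$. By $(\dagger)$, it does not satisfy $\D^3\chi_{s_f}$.
\end{proof}

\begin{theorem}\label{thmUndec}
There is a finite set $\Gamma_0$ of box-free implications such that $\Kf\oplus\Gamma_0$ is undecidable and lacks the finite model property, although $\Kf^\vee+\Gamma_0$ and the extension of $\mathsf{iK4}_\D$ by $\Gamma_0$ are decidable.
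\end{theorem}

\begin{proof}
Undecidability follows from Lemmas~\ref{lemRun} and~\ref{lemModel}, and a finitely axiomatised undecidable logic cannot have the finite model property. The remaining claims are instances of Theorems~\ref{thmMain} and~\ref{thmInt}.
\end{proof}

Our decidability proofs give no complexity bounds. They also leave one case between Theorems~\ref{thmLinear} and~\ref{thmUndec} unsettled, since repeated variables allow strictly positive axioms to express some disjunctive frame conditions.

\begin{question}
Is $\Kf\oplus\Gamma$ decidable for every finite set $\Gamma$ of strictly positive implications?
\end{question}

\end{document}
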